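\documentclass[12pt, twoside, leqno]{article}

\usepackage{amsmath,amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{xthrm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sing}{\mathcal{S}}

\begin{document}

\baselineskip=17pt

\title{A Short Proof of Weinstein's Theorem on the Pointwise Lyapunov Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein proved that an orbit of a holomorphic map which stays away
from the singular set, and is not attracted to an attracting cycle, has
non-negative lower Lyapunov exponent, provided that the orbit or the
singular set is bounded. We give a short proof, based on Koebe's theorem
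and the Schwarz lemma, which treats the two cases together. It also
covers orbits that slowly approach the singular set or infinity.
\end{abstract}

\section{Introduction}

The Lyapunov exponent of an orbit is the exponential rate at which
infinitesimally close orbits move away from it. Consider open sets
$V\subseteq V'\subseteq\C$, a holomorphic map $f:V\to V'$, and a point
$z_0$ all of whose iterates $z_k=f^k(z_0)$ are defined. Its
\textbf{lower Lyapunov exponent} is
\[
\underline{\chi}_f(z_0)=\liminf_{n\to\infty}\frac1n\log|(f^n)'(z_0)|.
\]
This number is negative on the basin of an attracting cycle, and one
would like to know when the converse holds.

The answer depends on the singular values of $f$. Levin, Przytycki and
Shen treated the orbit of the singular value for maps that have only
one, such as $z^d+c$ and $ae^z$:

\begin{xthrm}[{\cite[Theorem 1.3]{LPS}}]
Suppose that $f$ has a unique singular value $c\in V'$, so that it
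restricts to a covering $V\setminus f^{-1}(c)\to V'\setminus\{c\}$, and
that the orbit of $c$ is defined and keeps a positive distance from
$\C\setminus V'$. Then either $c$ lies in the basin of an attracting
cycle or $\underline{\chi}_f(c)\ge0$.
\end{xthrm}

One step of their proof, \cite[Lemma 2.2]{LPS}, concerns orbits that stay
away from the singular value, and they note that this step works for
finitely many singular values. Weinstein extended it to general singular
sets. We call a relatively closed set $\Sing\subset V'$ a
\emph{singular set} for $f$ if
$f:V\setminus f^{-1}(\Sing)\to V'\setminus\Sing$ is an unbranched
covering.

\begin{theorem}[{Weinstein \cite[Theorem 1.1]{W}}]\label{thm:main}
Let $\Sing$ be a singular set for $f$. Suppose that the orbit of $z_0$ is
defined, and that for some $\delta>0$ all the disks $B(z_k,\delta)$,
$k\ge0$, lie in $V'\setminus\Sing$. Suppose also that the orbit is
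bounded or that $\Sing$ is bounded. Then either $z_0$ lies in the basin
of an attracting cycle or $\underline{\chi}_f(z_0)\ge0$.
\end{theorem}

\begin{remark}\label{rem:slow}
The uniform bounds in Theorem \ref{thm:main} can be relaxed. Put
\[
\delta_n=\min\Big\{\tfrac12,\ \min_{0\le k\le n}
\operatorname{dist}\big(z_k,\Sing\cup(\C\setminus V')\big)\Big\},
\qquad D_n=1+\max_{0\le k\le n}|z_k|,
\]
and assume that every $\delta_n$ is positive. Let $\rho_n=1/\delta_n$ if
$\Sing$ is bounded and $\rho_n=D_n/\delta_n$ otherwise. Then the
conclusion holds whenever $\rho_n^2\log\rho_n=o(n)$. This includes the
case $\rho_n=O(n^\beta)$, $\beta<\frac12$, of \cite[Remark 1.2]{W}.
\end{remark}

The purpose of this paper is a simpler proof of Theorem \ref{thm:main}.
The arguments in \cite{LPS} and \cite{W} follow the \emph{largest} disks
about $z_n$ that can be pulled back univalently along the orbit. They
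must then bound the size and the number of the drops in the radius. This
is done with moduli of annuli and with Fatou's theorem on the existence of
cycles of entire maps. In \cite{W} it also involves Teichm\"uller's
extremal annulus and the integration of the distribution function of the
drops, once for each of the two cases.

Here we read off a suitable disk from the derivatives along the orbit,
and shrink it by a \emph{fixed} factor $q<1$ at each step of the
pull-back. There are then no drops to estimate, and none of these tools
is needed. We consider the last times at which $q^{-k}|(f^k)'(z_0)|$ is
above each level of a geometric progression. The orbit points at these
times are uniformly separated, so only boundedly many levels can be
crossed.

Several ingredients come from earlier work. From \cite[Lemma 2.2]{LPS} we
keep the observation that a pull-back cannot cover a certain fixed disk,
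with its consequence that $\Sing$ only obstructs pull-backs in a bounded
region, and the final use of the Schwarz lemma and of packing. Shrinking
the disk at each step is a form of Przytycki's shrinking neighbourhoods
\cite{P}. Our last times are a variant of the times of Pliss
\cite{Pliss}. Such times are a standard way of finding sinks; see Araujo
\cite{A} for $C^1$ maps of compact manifolds with nowhere vanishing
derivative. No result of these papers is used in the proof.

In Section \ref{sec:main} we deduce Theorem \ref{thm:main}, Remark
\ref{rem:slow} and explicit rates from the following estimate, which is
proved in Section \ref{sec:estimate}. Throughout, a map is called
\emph{univalent} on a set if it is defined, holomorphic and injective
there. In particular, $f$ is not univalent on a disk that leaves $V$.

\begin{theorem}\label{thm:estimate}
Let $\Sing$ be a singular set for $f$, let $n\ge1$ and $0<\delta<R$.
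Suppose that $z_0,\dots,z_n$ are defined, that
$B(z_k,\delta)\subseteq V'\setminus\Sing$ for $0\le k\le n$, and that
$z_0$ is not in the basin of an attracting cycle. Assume one of the
following:
\begin{enumerate}
\item[\textup{(a)}] $|z_k|+\delta<R$ for $0\le k\le n$;
\item[\textup{(b)}] $\Sing\cup\{z_0\}\subseteq B(0,R)$, and $f$ is not
univalent on $B(0,R)$.
\end{enumerate}
Given $0<q<1$, put $L=R$ in case \textup{(a)} and $L=9R/(1-q)^2$ in case
\textup{(b)}. Then
\[
|(f^n)'(z_0)|\ge q^n\Lambda^{-\Lambda^2},
\qquad\text{where}\quad\Lambda=\frac{64L}{\delta(1-q)^2}.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:estimate}}\label{sec:estimate}

We use Koebe's one-quarter and growth theorems
\cite[Theorem 1.3 and Corollary 1.4]{Pom}: if $\phi$ is univalent on the
unit disk $\D$, then
\begin{gather}
\phi(\D)\supseteq B\big(\phi(0),\tfrac14|\phi'(0)|\big),\label{eq:quarter}\\
|\phi(w)-\phi(0)|\le|\phi'(0)|\frac{|w|}{(1-|w|)^2}\qquad(w\in\D).
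\label{eq:growth}
\end{gather}

By the Schwarz lemma, a holomorphic map of a disk into a compact subset
of that disk has an attracting fixed point, which attracts the whole
disk. So \emph{no iterate $f^m$, $m\ge1$, maps a disk containing some
$z_k$ into a compact subset of that disk}. Moreover,
\begin{equation}\label{eq:omit}
\text{no iterate $f^m$, $m\ge1$, maps $B(0,R)$ univalently into
$B(z_n,\delta)$.}
\end{equation}
In case (a) this follows from the preceding sentence, and in case (b) it
holds because $f$ is not univalent on $B(0,R)$.

Put
\[
r=\tfrac14\delta(1-q)^2,\qquad a_k=q^{-k}|(f^k)'(z_0)|\quad(0\le k\le n).
\]
Then $r<R\le L$, $\Lambda=16L/r$ and $a_0=1$. Every $a_k$ is positive,
because the points $z_1,\dots,z_n$ are not in $\Sing$. We have to show
that $a_n\ge\Lambda^{-\Lambda^2}$.

\begin{claim}\label{claim:pull}
Let $0\le i<n$ and $b\ge a_n$. Suppose that $a_k\le b$ whenever $i<k<n$
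and $|z_k|\le L$. Then $f^{n-i}$ maps $B(z_i,ra_i/b)$ univalently into
$B(z_n,\delta)$.
\end{claim}

\begin{proof}
For $k=n,n-1,\dots,i$ we construct univalent maps $\phi_k:\D\to V'$ with
\[
\phi_k(0)=z_k,\qquad|\phi_k'(0)|=4ra_k/b,\qquad
f(\phi_k(w))=\phi_{k+1}(qw)\ \text{ if }k<n.
\]
We start with $\phi_n(w)=z_n+(4ra_n/b)w$, whose image lies in
$B(z_n,\delta)$. The third relation implies that $f^{n-k}$ maps
$\phi_k(\D)$ univalently into $B(z_n,\delta)$. So the claim will follow
from \eqref{eq:quarter} applied to $\phi_i$.

Suppose that $\phi_k$ has been constructed and $k>i$. We check that
$\phi_k(q\D)$ misses $\Sing$. If $a_k\le b$, then
$|\phi_k'(0)|\le\delta(1-q)^2$, and \eqref{eq:growth} gives
$\phi_k(q\D)\subseteq B(z_k,\delta)$, as required.

If $a_k>b$, then $k<n$ and $|z_k|>L$, so we are in case (b). By
\eqref{eq:omit}, $\phi_k$ omits a point $p\in B(0,R)$. The function
$\psi=1/(\phi_k-p)$ is univalent and omits $0$, so
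$|\psi'(0)|\le4|\psi(0)|$ by \eqref{eq:quarter}. Now \eqref{eq:growth}
gives $|\psi(w)|\le4|\psi(0)|/(1-q)^2$ for $|w|<q$, that is,
\[
|\phi_k(w)-p|\ge\tfrac14(1-q)^2|z_k-p|>\tfrac14(1-q)^2(L-R)\ge2R.
\]
Hence $\phi_k(q\D)$ misses $B(0,R)$, which contains $\Sing$.

Thus $w\mapsto\phi_k(qw)$ maps $\D$ into $V'\setminus\Sing$. It lifts
through the covering $f$ to a holomorphic map
$\phi_{k-1}:\D\to V\subseteq V'$ with $\phi_{k-1}(0)=z_{k-1}$. The lift is
injective because $\phi_k$ is, and
$|\phi_{k-1}'(0)|=q|\phi_k'(0)|/|f'(z_{k-1})|=4ra_{k-1}/b$.
\end{proof}

\begin{claim}\label{claim:apart}
Let $0\le i<j\le n$. If $f^{j-i}$ is univalent on $B(z_i,r)$ and
$a_j\le a_i/8$, then $|z_j-z_i|\ge r/4$.
\end{claim}

\begin{proof}
We have $|(f^{j-i})'(z_i)|=q^{j-i}a_j/a_i\le\frac18$. By
\eqref{eq:growth}, applied to $w\mapsto f^{j-i}(z_i+rw)$, the map
$f^{j-i}$ sends $B(z_i,r/2)$ into $\overline{B(z_j,r/4)}$. If
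$|z_j-z_i|<r/4$, this is a compact subset of $B(z_i,r/2)$, which is
impossible.
\end{proof}

Let $N\ge0$ be the least integer with $a_n\ge\Lambda^{-N}$. For
$0\le m<N$, let $i_m$ be the \emph{last} index $i<n$ such that
\[
|z_i|\le L\quad\text{and}\quad a_i\ge\Lambda^{-m}.
\]
It exists because $i=0$ qualifies, and $i_0\le i_1\le\cdots$. Claim
\ref{claim:pull} applies with $i=i_m$ and $b=\Lambda^{-m}$. It shows that
$f^{n-i_m}$ maps the disk about $z_{i_m}$ of radius
$r\Lambda^ma_{i_m}\ge r$ univalently into $B(z_n,\delta)$. By
\eqref{eq:omit} this disk does not contain $B(0,R)$, so its radius is less
than $2L=r\Lambda/8$. Therefore
\[
\Lambda^{-m}\le a_{i_m}<\tfrac18\Lambda^{-(m-1)}.
\]
For $l<m<N$ it follows that $a_{i_m}<a_{i_l}/8$, and in particular
$i_l<i_m$. Since $f^{n-i_l}$ is univalent on $B(z_{i_l},r)$, so is
$f^{i_m-i_l}$, and Claim \ref{claim:apart} gives
$|z_{i_m}-z_{i_l}|\ge r/4$.

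The $N$ disks $B(z_{i_m},r/8)$ are thus pairwise disjoint, and they lie in
$B(0,2L)$. Comparing areas, $N\le(16L/r)^2=\Lambda^2$. Hence
$a_n\ge\Lambda^{-\Lambda^2}$, and Theorem \ref{thm:estimate} is proved.
\qed

\section{Proof of Theorem \ref{thm:main} and rates of decay}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $z_0$ is not in the basin of an attracting cycle. If $f$ is
univalent on every disk $B(0,R)$, then it is an injective entire
function, so $f(z)=\lambda z+c$. Here $|\lambda|\ge1$, since otherwise an
attracting fixed point attracts $z_0$. Thus
$\underline{\chi}_f(z_0)=\log|\lambda|\ge0$.

For any other $f$, choose $R$ large. Then (a) holds for all $n$ if the
orbit is bounded, and (b) holds if $\Sing$ is bounded. The number
$\Lambda$ in Theorem \ref{thm:estimate} does not depend on $n$, so
$\underline{\chi}_f(z_0)\ge\log q$. Now let $q\to1$.
\end{proof}

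\begin{proof}[Proof of Remark \ref{rem:slow}]
Affine maps are handled as above. For other maps, fix $q$ and apply
Theorem \ref{thm:estimate} with $\delta=\delta_n$. Use case (b) with a
fixed large $R$ if $\Sing$ is bounded, and case (a) with $R=D_n$
otherwise. Then $\Lambda$ is a constant multiple of $\rho_n$, and
$\rho_n\ge2$, so $\Lambda^2\log\Lambda=o(n)$. Again
$\underline{\chi}_f(z_0)\ge\log q$ for every $q<1$.
\end{proof}

Letting $q$ depend on $n$ gives explicit rates.

\begin{corollary}\label{cor:rates}
In the setting of Theorem \ref{thm:estimate}, put $\rho=R/\delta$, and let
$\theta=\frac45$ in case \textup{(a)} and $\theta=\frac89$ in case
\textup{(b)}. Then, with an absolute constant $C$,
\[
\log|(f^n)'(z_0)|\ge-C\rho^2n^\theta\log(2\rho n).
\]
\end{corollary}

\begin{proof}
Take $q=1-\frac12n^{\theta-1}$. Then $n\log q\ge-n^\theta$, and in both
cases $\Lambda\le10^4\rho n^{\theta/2}$.
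\end{proof}

In case (a) we may take $\delta=\delta_n$ and $R=D_n$. Then $\rho\ge2$,
so for $0<\gamma<1$ we have
$\log(2\rho n)\le5\log(\rho n^{1/5})\le5\gamma^{-1}(\rho n^{1/5})^\gamma$.
With a new absolute constant $C$, the corollary yields
\[
\log|(f^n)'(z_0)|\ge-C\gamma^{-1}(D_n/\delta_n)^{2+\gamma}\,n^{(4+\gamma)/5},
\]
which implies the estimate of \cite[Theorem 1.3]{W}. For bounded $\Sing$
and fixed $f$, $z_0$ and $\delta$, the lower bound for
$\log|(f^n)'(z_0)|$ in \cite[Theorem 3.1]{W} is of order $-n/\log n$.
Case (b) improves this to $-n^{8/9}\log n$.

\end{document}
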